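\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{thm}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\sHom}{\mathcal H\!om}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Rigid sheaves of homological dimension one]
{The classification of rigid sheaves of homological dimension one on the projective $n$-space.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the sheaves without self-extensions on ${\bf P}^n$ that have a resolution of length one by direct sums of line bundles, of arbitrary degrees. They are direct sums of simple bundles, and they all arise from line bundles by an explicit recursion. For $n=2$ this recovers a theorem of Dr\'ezet. We also decide, by a Euclidean algorithm, which spaces of matrices of homogeneous forms have a dense orbit, and we find all the algebras that are tilting-cotilting equivalent to the Beilinson algebra.
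\end{abstract}

\maketitle

Fix an algebraically closed field $\Bbbk$ and an integer $n\ge 2$. A coherent sheaf $\mathcal E$ on ${\bf P}^n$ is {\it rigid} if $\Ext^1(\mathcal E,\mathcal E)=0$, and {\it simple} if $\End\mathcal E=\Bbbk$. It has {\it homological dimension at most one} if there is an exact sequence
$$0\rightarrow\bigoplus_j\OO(j)^{u_j}\rightarrow\bigoplus_j\OO(j)^{v_j}\rightarrow\mathcal E\rightarrow 0.$$
For a vector bundle this means that $H^i(\mathcal E(t))=0$ for $1\le i\le n-2$ and all $t$. On the plane the condition is empty, and the rigid sheaves are known by the work of Dr\'ezet \cite{D1} and Gorodentsev and Rudakov \cite{GR}. They are sums of exceptional bundles, and these come from line bundles by mutations. For $n\ge3$, Brambilla \cite{Br} found the rigid bundles whose resolution involves only two degrees, using Kac's results \cite{K} on the Kronecker quiver; see also \cite{JP}. With more degrees, the group acting on the matrices is no longer reductive \cite{DT}. Happel and Zacharia \cite{HZ} state that every indecomposable rigid sheaf on ${\bf P}^n$ is simple. That statement needs a further hypothesis, as an example at the end of this article shows, and we do not use it.

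In this article we classify the rigid sheaves of homological dimension at most one, for all $n$ and with no restriction on the degrees (Theorem \ref{sheaves}). Such a sheaf is a direct sum of simple rigid bundles, and these are obtained from line bundles by repeating a single operation, which we call castling. More generally, we classify the rigid two-term complexes of graded free modules over the polynomial ring (Theorem \ref{main}), and so its graded $\tau$-rigid modules in the sense of \cite{AIR}. This gives a numerical test, independent of the characteristic, for a space of matrices of forms of prescribed degrees to have a dense orbit (Corollary \ref{test}). In the last section we apply the method to tilting modules. Rigid sheaves of higher homological dimension are not classified here.

The plan of the proof is to reduce a matrix one Kronecker block at a time. This idea is close to the castling transforms of \cite{SK}, to Dr\'ezet's mutations of spaces of morphisms \cite{D2}, and to the algorithm of Derksen and Weyman \cite{DW} for quivers without relations. It works as long as the exceptional sequences that appear are strong. When the degrees lie among $n+1$ consecutive integers, this is guaranteed by helix theory \cite{Bo,BP}. In general the line bundles involved do not form an exceptional sequence. The corresponding graded free modules do, but their mutations need not be strong: by way of the Koszul complex they produce the residue field, and then a shift of the maximal ideal. Our main task, carried out in Section 1, is to prove that the mutations required by the reduction never meet this problem.

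We write $S=\Bbbk[x_0,\ldots,x_n]$, and $\mathcal D$ for the bounded derived category of finitely generated graded $S$-modules with maps of degree zero, so that $\Hom(S(i),S(j))=S_{j-i}$. We put $\Hom^i(X,Y)=\Hom(X,Y[i])$, and $\Hom^\bullet(X,Y)$ is the resulting graded vector space. An object $X$ is {\it rigid} if $\Hom^1(X,X)=0$. Its sheafification is denoted by $\wt X$ and its derived $S$-dual by $X^*$. A sequence of objects $(X_i)$ is {\it exceptional} if $\Hom^\bullet(X_i,X_i)=\Bbbk$ and $\Hom^\bullet(X_j,X_i)=0$ for $i<j$. It is {\it strong} if in addition every $\Hom^\bullet(X_i,X_j)$ is concentrated in degree zero. The mutation functors of an exceptional object $Y$ are defined by the triangles
$$X\rightarrow\Hom^\bullet(X,Y)^*\otimes Y\rightarrow R_YX,\qquad L_YX\rightarrow\Hom^\bullet(Y,X)\otimes Y\rightarrow X.$$
Up to a shift they are the projections onto the two orthogonals of $Y$ (see \cite{Bo}), and
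\begin{equation}\label{adj}
(R_YX)^*\cong L_{Y^*}X^*,\qquad \Hom^\bullet(R_YX,Z)\cong\Hom^\bullet(X,L_YZ).
\end{equation}
We abbreviate $[X_0,X_1,\ldots,X_s]=R_{X_s}\cdots R_{X_1}X_0$.

Let $(E,F)$ be a strong exceptional pair with $a=\dim\Hom(E,F)\ge2$. The triangulated category $\mathcal K$ that it generates is the derived category of the Kronecker quiver with $a$ arrows. The representations of dimension $(u,v)$ correspond to the cones of the maps $E^u\rightarrow F^v$. Put $q(u,v)=u^2+v^2-auv$, and define $P_k$ for $k\in\mathbb Z$ by
$$P_0=E,\quad P_1=F,\quad P_{k+1}=R_{P_k}P_{k-1},\quad P_{k-1}=L_{P_k}P_{k+1}.$$
We will use the following standard facts (\cite{ARS,Ha,K}).
\begin{enumerate}
\item[(K1)] Each $(P_k,P_{k+1})$ is a strong exceptional pair generating $\mathcal K$, with a space of morphisms of dimension $a$. For suitable $u,v$ there is a triangle $E^u\rightarrow F^v\rightarrow P_k$ if $k\ge1$, and a triangle $P_k\rightarrow E^u\rightarrow F^v$ if $k\le0$.
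\item[(K2)] Up to a shift, an indecomposable object of $\mathcal K$ is either some $P_k$ or a regular representation $U$. An indecomposable representation is regular if and only if $q\le0$. The space $\Hom^\bullet(U,P_k)$ is nonzero and lies in degree $1$. The space $\Hom^\bullet(P_j,P_k)$ is zero exactly when $j=k+1$. It lies in degree $0$ if $j\le k$, and in degree $1$ if $j\ge k+2$.
\item[(K3)] There is a rigid representation of dimension $(u,v)\ne(0,0)$ if and only if $q(u,v)>0$. It is a sum of copies of $P_l$ and $P_{l+1}$ for some $l\ge1$, or of copies of $P_l[1]$ and $P_{l+1}[1]$ for some $l\le-1$.
\end{enumerate}

\section{Frames and castling.}

We call $X\in\mathcal D$ {\it positive} if it is represented by a complex of free modules in degrees $-1,0$, and $\wt X$ is a nonzero vector bundle placed in degree $0$. Such an $X$ is a module of projective dimension at most one, hence of depth at least two. It is therefore torsion free and equal to $\bigoplus_tH^0(\wt X(t))$. We call $X$ {\it negative} if $X^*$ is positive. Sheafification is fully faithful on the positive objects, and by duality on the negative ones.

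Let $\N$ be the class of objects $X$ such that $\wt{X^*}$ has no cohomology sheaves in positive degrees. Equivalently, $\wt X$ is represented by a bounded complex of vector bundles in nonnegative degrees. The class $\N$ is closed under extensions and under $[-1]$, and so is the larger class $\N[1]$.

Consider a strong exceptional sequence obtained from $(S(j))_{j\in\mathbb Z}$ by replacing a finite segment with some finite sequence, and divide it by a bar into {\it left} and {\it right} members:
$$(\ldots,E_2,E_1\mid F_1,F_2,\ldots).$$
Its {\it dual} is $(\ldots,F_2^*,F_1^*\mid E_1^*,E_2^*,\ldots)$. A {\it chain} is a finite subsequence. It is {\it mixed} if its first member is left and its last member is right. The {\it test chains} are
\begin{itemize}
\item all chains $(X_0,X_1)$,
\item the mixed chains $(X_0,X_1,X_2)$,
\item the chains $(S(-m),X_1,X_2,X_3)$, where $(X_1,X_2,X_3)$ is mixed and $m\gg0$.
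\end{itemize}
The lower bound on $m$ is allowed to depend on $X_1,X_2,X_3$. We say that the divided sequence is a {\it frame} if the following conditions hold.
\begin{enumerate}
\item[(F1)] The left members are negative and the right members are positive.
\item[(F2)] If $E$ is left and $F$ is right, then $\sHom(\wt E,\wt F)$ is generated by $\Hom(E,F)$, and $\sHom(\wt E,\wt F)(-1)$ is globally generated.
\item[(F3)] $[X_0,\ldots,X_s]\in\N$ for every test chain of the sequence or of its dual.
\end{enumerate}
The dual of a frame is a frame, so each statement below has a dual version. By (F1), the members of a frame sheafify to simple bundles. We begin with the basic examples, which we call the {\it standard} frames.

\begin{lem}\label{standard}
The sequence $(S(j))_{j\in\mathbb Z}$, with the bar in any position, is a frame.
\end{lem}
\begin{proof}
Only (F3) needs an argument. Let $d_0<\cdots<d_s$ and put $Y_i=L_{S(d_i)}\cdots L_{S(d_{s-1})}S(d_s)$. By \eqref{adj} it is enough to show that $\wt Y_0$ is a sheaf. We claim that for $t>-d_i$, the truncation $(Y_i)_{\ge t}$ in the grading of $S$ is a module generated in degree $t$ with a linear resolution. Truncations of modules with linear resolutions have linear resolutions (see \cite{AE}), so this holds for $i=s$. Assume it for $i$, and take $t=-d_{i-1}$ and $M=(Y_i)_{\ge t}$. Then $\Hom^\bullet(S(d_{i-1}),Y_i)=M_t$, and $(Y_{i-1})_{\ge t}$ is the kernel of the surjection $M_t\otimes S(-t)\rightarrow M$. This kernel is generated in degree $t+1$ and has a linear resolution, so the claim holds for $i-1$.
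\end{proof}

In the next three statements $E$ is any left member and $F$ any right member of a frame, and $P_k$ and $\mathcal K$ refer to the pair $(E,F)$.

\begin{lem}\label{bundles}
We have $a=\dim\Hom(E,F)\ge2$. The object $P_k$ is positive for $k\ge1$ and negative for $k\le0$.
\end{lem}
\begin{proof}
Let $r$ and $r'$ be the ranks of $\wt E$ and $\wt F$. By (F2) the bundle $\sHom(\wt E,\wt F)$ is generated by $a$ sections and is not trivial. Hence $a\ge rr'+1$.

At a point $y$, the fibres of $\wt E$ and $\wt F$ form a Kronecker representation whose arrows span all the linear maps between the two fibres. It is therefore indecomposable, and it is regular since $r^2+r'^2\le r^2r'^2+1\le arr'$. Thus the derived fibre at $y$, as a functor on $\mathcal K$, is $\Hom^\bullet(U[-1],-)$ for a regular representation $U$. By (K2), every derived fibre of $\wt P_k$ is nonzero and lies in degree $0$, so $\wt P_k$ is a nonzero vector bundle.

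Finally, $E[1]$ and $F$ are complexes of free modules in degrees $-1,0$. By (K1) the same is true of $P_k$ for $k\ge1$ and of $P_k[1]$ for $k\le0$.
\end{proof}

\begin{lem}\label{projection}
Let $\Gamma\in\mathcal D$. Assume that $\Hom^\bullet(\Gamma,E)$ and $\Hom^\bullet(\Gamma,F)$ lie in degree $0$, that $[\Gamma,E,F]\in\N$, and that no $\wt P_j$ with $j\le1$ is a direct summand of the sheaf $\mathcal H^0(\wt\Gamma)$. Then $\Hom^{>0}(\Gamma,P_k)=0$ for all $k$.
\end{lem}
\begin{proof}
Projection onto $\mathcal K$ gives a triangle
$$\Gamma\rightarrow\Gamma'\rightarrow[\Gamma,E,F][-1]$$
with $\Gamma'\in\mathcal K$, and $\Hom^\bullet(\Gamma,-)\cong\Hom^\bullet(\Gamma',-)$ on $\mathcal K$. By the first assumption and (K2), an indecomposable summand of $\Gamma'$ is $U[-1]$ with $U$ regular, or $P_j[-1]$ with $j\ge2$, or $P_j$ with $j\le1$. The second assumption gives $\mathcal H^0(\wt\Gamma)\cong\mathcal H^0(\wt\Gamma')$, so the third assumption excludes the last kind. By (K2) the other two kinds have no morphisms of positive degree to $P_k$.
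\end{proof}

\begin{pro}\label{key}
Let $G$ be a member of the frame that precedes $E$, and let $k\in\mathbb Z$. Then
\begin{enumerate}
\item[(a)] $\Hom^{>0}(G,P_k)=0$;
\item[(b)] the sheafification of $L_GP_k$ has no cohomology in positive degrees.
\end{enumerate}
\end{pro}
\begin{proof}
We first show that no $\wt P_j$ with $j\le1$ is a summand of a direct sum of copies of $\wt G$. Both bundles are simple, so we would otherwise have $\wt P_j\cong\wt G$. If $j\le0$, both objects are negative and we get $P_j\cong G$, although $\Hom^\bullet(P_j,G)=0$. If $j=1$, then (F2) says that $\sHom(\wt G,\wt G)(-1)$ is globally generated, although its degree is negative. Since $[G,E,F]\in\N$ by (F3), part (a) now follows from Lemma \ref{projection}.

For (b) we apply the same lemma to $\Gamma=R_GS(-m)$ with $m\gg0$. By \eqref{adj},
\begin{equation}\label{far}
\Hom^\bullet(\Gamma,Y)\cong\Hom^\bullet(S(-m),L_GY).
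\end{equation}
Let $Y$ be $E$ or $F$. Then this space vanishes in negative degrees because the frame is strong, and in positive degrees because $[Y^*,G^*]\in\N$. By (F3) we also have $[\Gamma,E,F]=[S(-m),G,E,F]\in\N$. It remains to check the third assumption.

Since $\Gamma\in\N$, we have an exact sequence of sheaves
$$0\rightarrow\OO(-m)\rightarrow\wt G^{\,b}\rightarrow\wt\Gamma\rightarrow0.$$
All the $P_j$ are complexes built from the finitely many modules $S(d)$ that occur in $E$ and $F$. So for $t$ large, independently of $j$, we have $H^i(\wt P_j(t))\cong\Hom^i(S(-t),P_j)$. This vanishes for $i>0$, by part (a) applied to the member $S(-t)$. By Serre duality, $\Ext^1(\wt P_j,\OO(-m))=0$ for all $j$ once $m$ is large. If $\wt P_j$ were a summand of $\wt\Gamma$, its inclusion would therefore lift to $\wt G^{\,b}$, and it would be a summand of $\wt G^{\,b}$. We have excluded this for $j\le1$.

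Lemma \ref{projection} and \eqref{far} now give $\Hom^{>0}(S(-m),L_GP_k)=0$ for all $m\gg0$, which is (b).
\end{proof}

A mutation turns a test chain into a longer chain of the original frame. The reason that (F3) can nevertheless be preserved is that the longer chains are only required to lie in $\N[1]$, and this weaker property is automatic:

\begin{lem}\label{weak}
In a frame, the following objects belong to $\N[1]$:
\begin{enumerate}
\item[(a)] $[X_0,X_1,X_2]$, for every chain $(X_0,X_1,X_2)$;
\item[(b)] $[X_0,X_1,X_2,X_3]$, for every mixed chain $(X_0,X_1,X_2,X_3)$;
\item[(c)] $[S(-m),X_0,X_1,X_2,X_3]$, for every mixed chain $(X_0,X_1,X_2,X_3)$ and $m\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
For any chain $(Y_0,\ldots,Y_s)$, the definition of $R_{Y_1}Y_0$ gives a triangle
$$[Y_0,Y_2,\ldots,Y_s]\rightarrow\Hom(Y_0,Y_1)^*\otimes[Y_1,\ldots,Y_s]\rightarrow[Y_0,\ldots,Y_s].$$
If the first term is in $\N$ and the second is in $\N[1]$, then the third is in $\N[1]$. Together with (F3) this proves (a), then (b), and then (c) in the case where $X_1$ is a left member.

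Suppose that $X_1$ is a right member. Then $\Gamma=[S(-m),X_0,X_1,X_2]$ is in $\N$ by (F3). By \eqref{adj} and the dual of (b), the space
$$\Hom^\bullet(\Gamma,X_3)\cong\Hom^\bullet(S(-m),L_{X_0}L_{X_1}L_{X_2}X_3)$$
lies in degrees at most $1$. So $R_{X_3}\Gamma$ is an extension of two objects of $\N[1]$, namely $\Gamma[1]$ and $\Hom^\bullet(\Gamma,X_3)^*\otimes X_3$.
\end{proof}

From now on $E$ and $F$ are the two members next to the bar. We use $I$ for a chain of members preceding $E$, and $J$ for a chain of members following $F$. Either may be empty. We write $L_I$ for the composite of the left mutations through the members of $I$.

\begin{lem}\label{roots}
\begin{enumerate}
\item[(a)] We have $[P_k,J]\in\N$ if $|J|\le1$, and also if $|J|=2$ and $k\le0$.
\item[(b)] The sheafification of $L_IP_k$ has no cohomology in positive degrees if $|I|\le1$, and also if $|I|=2$ and $k\ge1$.
\end{enumerate}
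\end{lem}
\begin{proof}
The $k$-th object attached to the pair $(F^*,E^*)$ is $P_{1-k}^*$, so the two statements are dual. Chains of at most one member are covered by Lemma \ref{bundles} and Proposition \ref{key}(b). If $|J|=2$ and $k\le0$, then (K1) gives a triangle
$$[P_k,J]\rightarrow[E,J]^u\rightarrow[F,J]^v.$$
The middle term is in $\N$ by (F3), and the last is in $\N[1]$ by Lemma \ref{weak}(a). Hence the first is in $\N$.
\end{proof}

A {\it castling} of a frame $(\ldots,E\mid F,\ldots)$ is any one of the sequences
$$(\ldots,P_l,P_{l+1}\mid\ldots)\ \text{ with } l\le-1,\qquad(\ldots\mid P_l,P_{l+1},\ldots)\ \text{ with } l\ge1,$$
in which $E,F$ have been replaced by $P_l,P_{l+1}$ and the other members are unchanged. We come to the main result of this section.

\begin{thm}\label{castling}
Every castling of a frame is a frame.
\end{thm}
\begin{proof}
The new sequence is exceptional by (K1), and it satisfies (F1) by Lemma \ref{bundles}.

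To see that it is strong, let $G$ precede $E$. We have $\Hom^{>0}(G,P_k)=0$ by Proposition \ref{key}(a). For $k\le0$ we have $\Hom^{<0}(G,P_k)=0$ by (K1). The same holds for $k\ge1$, since $P_k$ is then a torsion free module, while $G$ is a complex of free modules in degrees $0,1$ whose cokernel has finite length. The members following $F$ are handled dually.

For $k\le0$, the map $P_k\rightarrow E^u$ of (K1) makes $\wt P_k$ a subbundle of $\wt E^u$. For $k\ge1$, the map $F^v\rightarrow P_k$ makes $\wt P_k$ a quotient of $\wt F^v$. So (F2) is inherited.

We turn to (F3). The dual of a castling is a castling of the dual, so it suffices to consider a test chain $(X_0,\ldots,X_s)$ of the new sequence itself. We may assume that it is not a test chain of the old frame. For any $\Gamma$ and $k$ we have
\begin{equation}\label{pair}
[\Gamma,P_k,P_{k+1}]\cong[\Gamma,E,F],
\end{equation}
since both sides are the same shift of the projection of $\Gamma$ onto the left orthogonal of $\mathcal K$.

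Suppose first that $X_0$ is $P_l$ or $P_{l+1}$. Then $s\le2$. The object $[X_0,\ldots,X_s]$ is either $[P_l,P_{l+1},J]=[P_{l+2},J]$ with $|J|\le1$, or $[X_0,J]$, where $|J|=2$ only if $X_0$ is left. Both are in $\N$ by Lemma \ref{roots}(a).

Suppose next that $P_l$ and $P_{l+1}$ both occur among $X_1,\ldots,X_s$. By \eqref{pair} we may replace them with $E$ and $F$, and this gives a test chain of the old frame.

In the remaining case the chain is $(X_0,I,P_k,J)$, where $X_0$ precedes $E$, $k\ne0,1$ and $|I|+|J|=s-1$. Put $\Gamma=[X_0,I]$. By \eqref{adj}, $\Hom^\bullet(R_{P_k}\Gamma,P_{k+1})\cong\Hom^\bullet(\Gamma,P_{k-1})$. Take the triangle defining $R_{P_{k+1}}(R_{P_k}\Gamma)$ and mutate it through $J$. Using \eqref{pair}, we obtain a triangle
$$[X_0,I,P_k,J]\rightarrow\Hom^\bullet(\Gamma,P_{k-1})^*\otimes[P_{k+1},J]\rightarrow[X_0,I,E,F,J].$$
Its last term is in $\N[1]$, by part (a), (b) or (c) of Lemma \ref{weak} according as $s=1,2$ or $3$. Also $[P_{k+1},J]\in\N$ by Lemma \ref{roots}(a), because $|J|=2$ forces $s=3$ and $P_k$ to be left, so that $k+1\le0$. It is therefore enough to prove that
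$$\Hom^{>0}(\Gamma,P_{k-1})=0.$$

If $I$ is empty, this is Proposition \ref{key}(a). If $s=3$, then $\Hom^\bullet(\Gamma,P_{k-1})\cong\Hom^\bullet(S(-m),L_IP_{k-1})$. Lemma \ref{roots}(b) applies, because $|I|=2$ forces $P_k$ to be right, so that $k-1\ge1$.

The only other possibility is $s=2$ and $I=(G)$. Again $P_k$ is right, so there is a triangle $E^u\rightarrow F^v\rightarrow P_{k-1}$. We have $\Hom^{>1}(R_GX_0,E)=0$ since the old frame is strong. We have $\Hom^{>0}(R_GX_0,F)\cong\Hom^{>0}(X_0,L_GF)=0$ by Proposition \ref{key}(a) for the pair $(G,F)$. The required vanishing follows.
\end{proof}

Two simpler operations also preserve frames. We may delete a member. If all the left members are modules $S(j)$, we may move the bar one place to the left; every new instance of (F2) or (F3) then involves only free modules, and holds by Lemma \ref{standard}. We say that a frame is {\it constructible} if it is obtained from a standard frame by finitely many castlings, deletions and such moves of the bar.

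\section{Rigid complexes and rigid sheaves.}

A {\it presentation} of an object $X$ over a strong exceptional sequence is a map $f\colon T^-\rightarrow T^+$ with cone $X$, where $T^-$ and $T^+$ are finite direct sums of members and have no summand in common. Its {\it size} is $\dim\Hom(T^-,T^+)$. Recall that the triangulated category generated by a strong exceptional sequence is the homotopy category of bounded complexes of sums of its members \cite{Bo}. The following lemma is the reduction step.

\begin{lem}\label{step}
Let $f\colon T^-\rightarrow T^+$ be a presentation of a rigid object $X$. Let $E,F$ be consecutive members with $\dim\Hom(E,F)\ge2$, such that $E$ occurs $u>0$ times in $T^-$ and $F$ occurs $v>0$ times in $T^+$. Then the component $f_0\colon E^u\rightarrow F^v$ of $f$ is a rigid Kronecker representation.

Choose $l$ for $f_0$ as in {\rm(K3)}, and assume that the sequence remains strong when $E,F$ are replaced by $P_l,P_{l+1}$. Then $X$ has a presentation of smaller size over the new sequence. Its terms are obtained by removing $E^u$ and $F^v$, and adding $\cone(f_0)$ to $T^+$ if $l\ge1$, or $\cone(f_0)[-1]$ to $T^-$ if $l\le-1$.
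\end{lem}
\begin{proof}
Extend a map $g\colon E^u\rightarrow F^v$ by zero to a map $T^-\rightarrow T^+$. Since $X$ is rigid, $g=hf+fh'$ with $h\in\End T^+$ and $h'\in\End T^-$. A nonzero map from $E$ to $F$ factors through no other member. Hence $g=h_0f_0+f_0h_0'$, where $h_0\in\End F^v$ and $h_0'\in\End E^u$ are components of $h$ and $h'$. So $f_0$ is rigid.

The complex $X$ has a filtration with three factors: the part formed by the members after $F$, then $\cone(f_0)$, then the part formed by the members before $E$. Each factor is a complex in degrees $-1,0$ over the new sequence. An extension of such complexes is again one, and its terms are the direct sums of theirs. This gives the new presentation.

If $l\ge1$, the map $\Hom(G,F^v)\rightarrow\Hom(G,\cone(f_0))$ is onto for each member $G\ne E$ occurring in $T^-$. So the size drops by at least $\dim\Hom(E^u,F^v)$. The case $l\le-1$ is dual.
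\end{proof}

We are now ready for the classification.

\begin{thm}\label{main}
Let $X$ be a rigid complex of graded free $S$-modules in degrees $-1,0$. Then $X\cong M\oplus Z[1]$, where $M$ is a direct sum of right members of a single constructible frame, and $Z$ is a direct sum of left members of constructible frames. In particular, every indecomposable summand of $X$ is an exceptional object of $\mathcal D$.
\end{thm}
\begin{proof}
Let $f\colon Q^-\rightarrow Q^+$ be the minimal complex representing $X$. Every map $Q^-\rightarrow Q^+$ has the form $hf+fh'$, so its entries lie in the maximal ideal. Hence $Q^-$ and $Q^+$ have no common summand. Let $X_c$ be the subcomplex formed by the summands $S(j)$ with $j\ge c$. Homotopies restrict to this subcomplex, so $X_c$ is rigid as well.

We prove by descending induction on $c$ that $X_c\cong M\oplus Z[1]$, where
\begin{enumerate}
\item[(i)] $M$ is a sum of right members of a constructible frame whose left members are exactly the $S(j)$ with $j<c$;
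\item[(ii)] each indecomposable summand of $Z$ is a left member of a constructible frame in which all the $S(j)$ with $j<c$ precede it.
\end{enumerate}
For $c\gg0$ we have $X_c=0$ and we take a standard frame. Assume that $X_{c+1}\cong M\oplus Z[1]$ is of this form.

If $S(c)$ does not occur in $Q^-$, then $X_c\cong X_{c+1}\oplus S(c)^b$ for some $b\ge0$. We move the bar past $S(c)$ and add $S(c)^b$ to $M$.

Otherwise $X_c$ is the cone of a map $S(c)^b\rightarrow M\oplus Z[1]$. By (ii), $\Hom(S(c),Z[1])=0$. So $X_c\cong X'\oplus Z[1]$, where $X'$ is rigid and has a presentation $S(c)^b\rightarrow M$. More generally, suppose that $X'$ has a presentation $T^-\rightarrow T^+$ over a constructible frame, with $T^-$ a sum of left members and $T^+$ a sum of right members. If both are nonzero, let $E$ be the last member occurring in $T^-$ and $F$ the first member occurring in $T^+$. Delete the members between them and apply Lemma \ref{step}. The new sequence is a castling, so it is a frame by Theorem \ref{castling}, and in particular it is strong. We obtain a presentation of the same kind and of smaller size.

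After finitely many steps $T^-=0$ or $T^+=0$. In the first case we take $X'$ as the new $M$. In the second case we add $X'[-1]$ to $Z$ and put $M=0$. The members $S(j)$ with $j<c$ have not been touched, and they precede all the others. We delete the finitely many other left members, and (i) and (ii) hold for $c$. Since $X_c=X$ for $c\ll0$, the theorem follows.
\end{proof}

The procedure in this proof uses only the multiplicities of the $S(j)$ in $Q^-$ and $Q^+$, so it can be run in the Grothendieck group. Write $[Y]$ for the class of $Y$. At each step the number $a=\dim\Hom(E,F)$ is given by the Euler form, for which $\chi(S(i),S(j))=\dim S_{j-i}$. The classes of the $P_k$ satisfy $[P_{k-1}]+[P_{k+1}]=a[P_k]$. The step consists in rewriting $v[F]-u[E]$ in terms of two neighbours $[P_l],[P_{l+1}]$ as in (K3), which is possible exactly when $u^2+v^2-auv>0$. The size drops at each step, so the procedure either ends or meets a step that is impossible.

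\begin{cor}\label{test}
Let $Q^-$ and $Q^+$ be finitely generated graded free $S$-modules with no common summand. The group $\Aut Q^-\times\Aut Q^+$ has a dense orbit in $\Hom(Q^-,Q^+)$ if and only if $u^2+v^2-auv>0$ at every step of the procedure.
\end{cor}
\begin{proof}
The stabilizer of $f$ is open in the vector space of chain endomorphisms of $X=\cone(f)$. So the orbit of $f$ has codimension $\dim\Hom^1(X,X)$, and the condition is necessary by the proof of Theorem \ref{main}.

Conversely, if every step is possible, the procedure yields an object
$$X=M\oplus\bigoplus_cZ_c[1]$$
of class $[Q^+]-[Q^-]$, where $Z_c$ is the part added to $Z$ at stage $c$. It is a complex of free modules in degrees $-1,0$. Each of $M$ and $Z_c$ is a sum of members of one frame, so it is rigid.

Suppose that $Z_c\ne0$. It is built from the $S(j)$ with $j\ge c$. No right member is in use at the end of stage $c$, so a summand $W$ of $X$ produced later is built from the $S(j)$ with $j<c$. Hence $\Hom^\bullet(Z_c,W)=0$. Moreover $\Hom^1(W,Z_c[1])=0$, because $\Hom^\bullet(S(j),Z_c)$ lies in degree $0$ for $j<c$. Thus $X$ is rigid. The terms of its minimal complex have no common summand, so they are $Q^-$ and $Q^+$.
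\end{proof}

For example, take $n=3$ and the maps $S^4\rightarrow S(1)\oplus S(5)^w$ with $w>0$. The first step has $a=4$ and $(u,v)=(4,1)$. It leaves one copy of a left member of class $4[S]-[S(1)]$. The second step has $a=4\cdot56-35=189$ and $(u,v)=(1,w)$. So there is a dense orbit exactly when $w\ge189$. For $w=189$ the cokernel is a simple rigid bundle of rank $186$.

We now return to sheaves.

\begin{thm}\label{sheaves}
Let $\mathcal E$ be a rigid coherent sheaf of homological dimension at most one on ${\bf P}^n$, $n\ge2$. Then
$$\mathcal E\cong\wt F_1^{\,b_1}\oplus\cdots\oplus\wt F_r^{\,b_r},$$
where $(F_1,\ldots,F_r)$ is a chain of right members of a constructible frame. The $\wt F_i$ are simple vector bundles, $\Hom(\wt F_j,\wt F_i)=0$ for $i<j$, and $\Ext^p(\wt F_i,\wt F_i)=0$ for $p\ne0,n-1$. Conversely, if $n\ge3$, every such direct sum is rigid and has homological dimension at most one.
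\end{thm}
\begin{proof}
Let $\mathcal E$ be any sheaf of homological dimension at most one. Its resolution gives a free resolution $0\rightarrow Q^-\rightarrow Q^+\rightarrow M\rightarrow0$ of $M=\bigoplus_tH^0(\mathcal E(t))$, and an exact sequence
$$0\rightarrow\Hom^1(M,M)\rightarrow\Ext^1(\mathcal E,\mathcal E)\rightarrow\Ext^1(\wt Q^+,\mathcal E).$$
If $\mathcal E$ is rigid then so is $M$, and Theorem \ref{main} applies. We have $Z=0$ because $\wt M$ is a sheaf. The assertions about morphisms hold because sheafification is fully faithful on positive objects.

For $n\ge3$ the last term of the displayed sequence is zero. This gives the converse, since frames are strong. The vanishing of $\Ext^p(\wt F_i,\wt F_i)$ for $2\le p\le n-2$ follows from the resolution, since no twist of $\wt F_i$ has cohomology in degrees $1,\ldots,n-2$. Finally, $\Ext^n(\wt F_i,\wt F_i)$ is dual to $\Hom(\wt F_i,\wt F_i(-n-1))$, which is zero for a simple bundle.
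\end{proof}

A rigid sheaf is invariant under the projective linear group, so it is locally free. On ${\bf P}^2$ it therefore has homological dimension at most one, and Theorem \ref{sheaves} gives Dr\'ezet's theorem that an indecomposable rigid sheaf is exceptional.

\section{Tilting modules and an example.}

In this section $\Bbbk=\mathbb C$. By a {\it Beilinson sequence} we mean a sequence obtained by mutations from $(\OO(c),\ldots,\OO(c+n))$ for some $c$. Every Beilinson sequence consists of sheaves and is strong (\cite{GR,Bo,BP}). It follows that $\dim\Hom(E,F)\ge2$ whenever $E$ precedes $F$. Indeed, the members between them can be mutated out of the way, and if the dimension were $0$ or $1$, then $P_2$ or $P_3$ would be $E[1]$. So Lemma \ref{step} applies to these sequences with no need for frames.

\begin{pro}\label{tilting}
Let $X$ be a rigid complex in degrees $-1,0$ whose terms are sums of members of a Beilinson sequence. Then $X\cong T^+\oplus T^-[1]$, where $T^+$ and $T^-$ are sums of members of another Beilinson sequence, and the members in $T^+$ precede those in $T^-$.
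\end{pro}
\begin{proof}
As in Theorem \ref{main}, the minimal complex is a presentation of $X$. Among all presentations $T^-\rightarrow T^+$ of $X$ over Beilinson sequences, choose one of least size. Mutating the unused members to the right end, we may assume that the used ones are consecutive. By Lemma \ref{step}, no member in $T^-$ is immediately followed by a member in $T^+$. So those in $T^+$ all come first, and $\Hom(T^-,T^+)=0$.
\end{proof}

Taking $(\OO,\ldots,\OO(n))$, we obtain all the two-term presilting complexes over the Beilinson algebra $\End(\OO\oplus\cdots\oplus\OO(n))$, and so all its $\tau$-rigid modules \cite{AIR}. For tilting modules of projective dimension at most one we get the following consequence.

\begin{cor}
A basic algebra is tilting-cotilting equivalent to the Beilinson algebra if and only if it is the endomorphism algebra of the direct sum of a Beilinson sequence.
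\end{cor}
\begin{proof}
Apply Proposition \ref{tilting} to the projective resolution $X$ of a tilting module over such an endomorphism algebra. Since $\Hom^{-1}(X,X)=0$, we have $\Hom(T^+,T^-)=0$, so one of $T^+$ and $T^-$ is zero. The other contains all $n+1$ members of a Beilinson sequence. Thus our class of algebras is closed under tilting. Dualizing bundles shows that it is closed under taking opposite algebras, so it is also closed under cotilting.

Conversely, let $T$ be the sum of a Beilinson sequence, and let $E,F$ be consecutive members. Replacing $E$ with $R_FE$ gives a two-term tilting complex over $\End T$. It is a module, since $\Hom^\bullet(T,R_FE)$ lies in degree $0$. So each mutation is a tilt or the inverse of one.
\end{proof}

Finally, we check that the bound on the homological dimension in Theorem \ref{sheaves} cannot be raised. On ${\bf P}^3$, where every bundle has homological dimension at most two, the forms of degrees $4$ and $5$ give exact sequences
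$$0\rightarrow\mathcal A\rightarrow\OO^{35}\rightarrow\OO(4)\rightarrow0,\qquad0\rightarrow\OO\rightarrow\OO(5)^{56}\rightarrow\mathcal B\rightarrow0.$$
The bundles $\mathcal A^*$ and $\mathcal B$ each come from a single castling, so $\mathcal A$ and $\mathcal B$ are simple and rigid. Since $H^0(\mathcal A)=0$ and $H^0(\mathcal A(-5))=H^1(\mathcal A(-5))=0$, we have $\Hom(\mathcal B,\mathcal A)=\Ext^1(\mathcal B,\mathcal A)=0$. In the other direction, $\mathcal A^*\otimes\mathcal B$ is globally generated, so $\Hom(\mathcal A,\mathcal B)\ne0$, and
$$\Ext^1(\mathcal A,\mathcal B)\cong H^2(\mathcal A^*)\cong H^3(\OO(-4))\cong\mathbb C.$$

Let $0\rightarrow\mathcal B\rightarrow\mathcal E\rightarrow\mathcal A\rightarrow0$ be the nonsplit extension. The long exact sequences give $\Ext^1(\mathcal E,\mathcal A)=\Ext^1(\mathcal E,\mathcal B)=0$, so $\mathcal E$ is rigid. An endomorphism of $\mathcal E$ preserves $\mathcal B$, and acts on $\mathcal A$ and $\mathcal B$ by the same scalar. Hence $\End\mathcal E=\mathbb C\oplus\Hom(\mathcal A,\mathcal B)$ is local, and $\mathcal E$ is indecomposable but not simple.

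The argument of \cite{HZ} does not exclude this bundle, because it passes from a linear module to the Kronecker representation formed by its first two graded pieces, and that passage does not preserve rigidity. For instance, when $n=2$ the module $S_{\ge1}$ is rigid, while $q(3,6)=-9$ for the quiver with three arrows.

\end{document}
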